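\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\def\quot#1#2{#1/\!\!/#2}
\def\C{\mathbb C}
\def\cO{\mathcal O}
\def\ga{\mathfrak a}
\def\reg{{\operatorname{reg}}}
\def\bra{\langle}
\def\ket{\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ini}{in}

\begin{document}
\pagestyle{plain}

\title{Normality of jet schemes and invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quotient map $p\colon V\to Z=\quot VG$ of a representation of a complex reductive group induces homomorphisms $p_m^*\colon\cO(Z_m)\to\cO(V_m)^{G_m}$ on jet schemes. Linshaw, Schwarz and Song gave sufficient conditions for these to be isomorphisms when $Z$ is a complete intersection. For arbitrary $G$ and $V$ and finite $m\geq1$, we show that $p_m^*$ is an isomorphism if and only if $Z_m$ is normal and $p$ has no multiple fibers in codimension one. When $Z$ is a complete intersection, surjectivity of $p_\infty^*$ already forces every $p_m^*$ to be an isomorphism. We then list all sums of standard modules and their duals of $\GL_n$, $\SL_n$, $\SO_n$ and $\Sp_{2n}$ for which $p_m^*$ is an isomorphism. The list is the same for every finite $m\geq 1$, and it contains three infinite families whose quotients are not complete intersections. We also treat all representations of $\C^*$ and $\SL_2$.
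\end{abstract}

\maketitle

\section{Introduction}

The $m$th jet scheme $X_m$ of a complex variety $X$ parametrizes the points of $X$ with values in $\C[t]/(t^{m+1})$, and the arc space $X_\infty$ is the limit of the $X_m$. If $X$ is a normal local complete intersection, then the $X_m$ are all irreducible exactly when $X$ has rational singularities \cite{Mu}, and they are all normal exactly when $X$ has terminal singularities \cite{EM}. These results rest on the fact that $X_m$ is again a local complete intersection once it has the expected dimension. For other varieties it is hard to decide even whether $X_m$ is reduced.

Now let $V$ be a module for a complex reductive group $G$, with quotient $p\colon V\to Z=\quot VG$. The group $G_m$ acts on $V_m$, and pullback of functions gives
\begin{equation}\label{natmap}
p_m^*\colon\cO(Z_m)\to\cO(V_m)^{G_m}.
\end{equation}
After earlier work of Eck \cite{E} and of Eisenbud and Frenkel \cite[Appendix]{Mu}, Linshaw, Schwarz and Song \cite{LSS} asked when \eqref{natmap} is an isomorphism. They settled the question for smooth $Z$. When $Z$ is a complete intersection, $G$ is connected and all semi-invariants are invariant, they found a sufficient condition involving the jet schemes of all the slice quotients \cite[Theorem 4.3]{LSS}. They verified it for the classical representations of the classical groups whose quotients are complete intersections.

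Much of the later work concerns $m=\infty$. For any number of vectors and covectors, Linshaw and Song proved that $p_\infty^*$ is an isomorphism for $\GL_n$ and $\Sp_{2n}$ and is surjective for $\SL_n$ \cite{LS}. Nichols proved surjectivity for $\SO_n$ \cite{Ni}. These theorems do not decide the question for finite $m$, because derivatives of order greater than $m$ may be needed to express an invariant or a relation of order $m$. For $\GL_n$, surjectivity at finite level follows from Vust's theorem on centralizers of matrices \cite[\S6]{KP}.

We obtain necessary and sufficient conditions. Say that $V$ satisfies (R) if every prime divisor of $Z$ is dominated by a component of its inverse image which has multiplicity one. This holds automatically when $G$ is connected and semisimple. In Section 3 we prove, with no hypothesis on $G$, $V$ or $Z$, that for $1\leq m<\infty$
$$
p_m^*\text{ is an isomorphism}\iff\text{(R) holds and $Z_m$ is normal}
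$$
(Theorem \ref{thm:general}). When $Z$ is a complete intersection, we show that every $p_m^*$ is an isomorphism if and only if $p_\infty^*$ is surjective, and if and only if (R) holds and $Z$ is terminal (Theorem \ref{thm:ci}). Section 2 contains the two facts about jet schemes which are needed for this.

In Section 5 we answer the question completely for the classical groups. Let $V$ consist of $k$ vectors and, for $\GL_n$ and $\SL_n$, of $\ell\leq k$ covectors. By Theorem \ref{thm:classical}, for any finite $m\geq1$ the map $p_m^*$ is an isomorphism in the following cases, and in all other cases it is not even injective.
\begin{equation}\label{list}
\begin{array}{ll}
\GL_n\ (n\geq1): & \ell\leq n+1,\\
\Sp_{2n}\ (n\geq1): & k\leq 2n+3,\\
\SO_n\ (n\geq2): & k\leq n,\\
\SL_n\ (n\geq2): & k+\ell\leq 2n+1\ \text{ and }\ k\leq\max(n+1,5).
\end{array}
\end{equation}
The cases not covered by \cite{LSS} are $\GL_n$ with $k>\ell=n+1$, $\Sp_{2n}$ with $k=2n+3$, $\SL_n$ with $(k,\ell)=(n+1,n)$, and $\SL_3$ with $k=5$ and $\ell\leq2$. (We identify $\SL_2$ with $\Sp_2$.) Section 6 gives the corresponding lists for all representations of $\C^*$ and of $\SL_2$.

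In the new cases $Z$ is not a complete intersection, and the difficulty is to control the depth of the scheme $Z_m$. In Section 4 we show that the jet schemes of certain monomial ideals are Cohen--Macaulay, and we later degenerate $Z$ to such an ideal. For determinantal and Pfaffian varieties, the question of irreducibility of the jet schemes was answered by Ko\v sir and Sethuraman \cite{KS} and by De Negri and Sbarra \cite{DS}. Jonov \cite{Jo} showed that the principal component of the first jet scheme of the rank one matrices is Cohen--Macaulay. Xu and Zuo \cite{XZ} computed the Hilbert series of the principal components for all generic determinantal varieties. Like them, we deform $t^{m+1}$ to a polynomial with distinct roots, a device familiar from fusion products.

We do not determine when $p_m^*$ is surjective outside the range \eqref{list}.

\section{Jet schemes}

We work over $\C$. Let $X\subset\C^N$ be a closed subscheme with ideal $I$, let $R$ be a $\C$-algebra, and let $f\in R[t]$ be monic of degree $r$. Replace each coordinate $x_i$ by a polynomial $x_i(t)=\sum_{j<r}x_i^{(j)}t^j$ with indeterminate coefficients. By the relations
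$$
I\equiv0\bmod f
$$
we mean the vanishing of the coefficients of the remainders of the $\phi(x(t))$, $\phi\in I$, on division by $f$. They define an $R$-scheme $X[f]$, whose points in an $R$-algebra $A$ are the points of $X$ in $A[t]/(f)$. Its formation commutes with base change. For $R=\C$ we have $X[t^{m+1}]=X_m$, while $X[f]\simeq X^r$ if $f$ has distinct roots. We write $I_m$ for the ideal of $X_m$ and $\pi_m\colon X_m\to X$ for the projection. The coefficient of $t^j$ in $\phi(x(t))$ is denoted $\phi^{(j)}$.

If $X$ is an irreducible variety of dimension $d$, then $(X_\reg)_m=\pi_m^{-1}(X_\reg)$ is smooth and irreducible of dimension $(m+1)d$. Its closure is the \emph{principal component} of $X_m$. Ishii \cite{Is} showed that $X$ is smooth if some $X_m$ is smooth. We need a version of this at a single jet.

\begin{thm}\label{thm:smooth}
Let $X$ be an irreducible affine variety, and let $\gamma$ be a point of the principal component of $X_m$ at which the scheme $X_m$ is smooth. Then $X$ is smooth at $\pi_m(\gamma)$.
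\end{thm}

\begin{proof}
Set $r=m+1$ and $d=\dim X$. We first show that $\gamma$ lifts to a point of $X_{2r-1}$ which satisfies the same hypotheses.

Consider $\mathcal X=X[t^r-\epsilon]$ over $\Spec\C[\epsilon]$. Its fiber at $\epsilon=0$ is $X_m$. By the infinitesimal criterion, $\mathcal X$ is smooth over $\C[\epsilon]$ along $(X_\reg)_m$. Hence $\gamma$ lies on a component of $\mathcal X$ of dimension $rd+1$. The kernel of $d\epsilon$ on $T_\gamma\mathcal X$ is $T_\gamma X_m$, which has dimension $rd$. It follows that $\mathcal X$ is smooth over $\C[\epsilon]$ at $\gamma$.

Choose an irreducible affine neighborhood $U=\Spec A$ of $\gamma$ in $X_m$ along which this smoothness holds. Then $U\to\mathcal X$ extends to a morphism $\Spec A[\epsilon]/(\epsilon^2)\to\mathcal X$ over $\C[\epsilon]$. This is a point $\tilde x(t)$ of $X$ with values in
$$
A[\epsilon,t]/(\epsilon^2,\,t^r-\epsilon)=A[t]/(t^{2r}).
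$$
Thus $X_{2r-1}\to X_m$ has a section over $U$. All lifts have the form $\tilde x(t)+t^ry(t)$, where $d\phi_{\tilde x(t)}(y(t))\equiv0\bmod t^r$ for $\phi\in I$. These are also the equations of the tangent vectors to $X_m$. So the inverse image of $U$ in $X_{2r-1}$ is isomorphic to the tangent bundle of $U$. It is smooth and irreducible, and it meets $(X_\reg)_{2r-1}$. This proves our claim.

Repeating the argument, we obtain an arc $\hat\gamma$ lifting $\gamma$ such that, for $s=2^ir$, the tangent space of $X_{s-1}$ at the truncation of $\hat\gamma$ has dimension $sd$. This tangent space is $\Hom(\hat\gamma^*\Omega_X,\C[t]/(t^s))$. If the $\C[[t]]$-module $\hat\gamma^*\Omega_X$ has rank $e$ and torsion of length $l$, its dimension is $se+l$ for large $s$. Hence $e=d$ and $l=0$. The fiber of $\Omega_X$ at $\pi_m(\gamma)$ therefore has dimension $d$.
\end{proof}

\begin{cor}\label{cor:hartogs}
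Let $X$ be an irreducible affine variety. If $X_m$ is normal, then it is irreducible and $\cO(X_m)=\cO((X_\reg)_m)$.
\end{cor}

\begin{proof}
Rescaling $t$ contracts $X_m$ onto $X$, so $X_m$ is connected, hence irreducible. By Theorem \ref{thm:smooth} its smooth locus is $(X_\reg)_m$. The complement has codimension at least two by normality.
\end{proof}

Call $X\subset\C^N$ a \emph{cone} if its ideal is homogeneous for some assignment of positive degrees to the $x_i$. We then give $x_i^{(j)}$ the degree of $x_i$. Suppose that $X$ is also a complete intersection with rational singularities. Then each $X_m$ is a reduced and irreducible complete intersection \cite[Theorem 0.1, Propositions 1.4 and 1.5]{Mu}, and $\cO(X_\infty)$ is the increasing union of the domains $\cO(X_m)$. We show that a failure of normality cannot disappear in this union. The use of the trace is modeled on Hochster's proof of the monomial conjecture in characteristic zero \cite{Ho}.

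\begin{prop}\label{prop:trace}
Let $X$ be a cone which is a complete intersection with rational singularities. If $X_l$ is not normal, then the normalization of $\cO(X_l)$ is not contained in $\cO(X_\infty)$.
\end{prop}

\begin{proof}
The ring $B=\cO(X_l)$ is Cohen--Macaulay, so it has a homogeneous prime $P$ of height one such that $B_P$ is not regular. Choose a nonzero homogeneous $g\in P$ and set $J=(gB:P)$. For $h\in J$, the ideal $(h/g)P$ of $B$ is contained in $P$, since otherwise $PB_P$ would be principal. Hence $h/g$ is integral over $B$.

Suppose that all these elements lie in $\cO(X_\infty)$. Since $J$ is finitely generated, $J\subset g\cO(X_m)$ for some $m\geq l$. Let $C$ be the polynomial ring over $B/gB$ in the $x_i^{(j)}$ with $l<j\leq m$. Let $\phi_1,\dots,\phi_e\in C$ be the equations of $X_m$ of orders $l+1,\dots,m$, so that $e=(m-l)(N-\dim X)$. Then
$$
C/(\phi_1,\dots,\phi_e)=\cO(X_m)/(g)
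$$
has dimension $\dim C-e$, and $JC\subset(\phi_1,\dots,\phi_e)$.

Extend the $\phi_i$ to a homogeneous system of parameters of $C$, and let $\Lambda$ be the polynomial ring they generate. As $C$ is graded Gorenstein, $\Hom_\Lambda(C,\Lambda)\simeq C$ as $C$-modules. The domain $C/PC$ is a finite extension of the normal ring $\Lambda$. Its trace gives $\tau\in\Hom_\Lambda(C,\Lambda)$ such that $P\tau=0$ and $\tau(1)$ is a positive integer. The annihilator of $P$ in $C$ is $JC$. Hence $\tau\in\sum_i\phi_i\Hom_\Lambda(C,\Lambda)$ and $\tau(1)\in\sum_i\phi_i\Lambda$. This is a contradiction.
\end{proof}

\section{Reductive group actions}

Let $G$ be reductive, not necessarily connected, and let $p\colon V\to Z$ be the quotient of a $G$-module. As in \cite{LSS}, we call $V$ \emph{$m$-very good} if $p_m^*$ is an isomorphism. This property passes to slice representations \cite[Corollary 3.6]{LSS}. It also passes to submodules, since the map \eqref{natmap} of a submodule is a retract of the map of $V$.

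Let $V'$ be the set of $v\in p^{-1}(Z_\reg)$ at which $dp$ is surjective, and let $Z'=p(V')$. This is an open subset of $Z_\reg$. By generic smoothness, the condition in the introduction can be written as
\begin{equation}\tag{R}
Z\setminus Z'\text{ has codimension at least two in }Z.
\end{equation}
If $G$ is connected and semisimple, then $\cO(Z)$ is factorial and its prime elements remain prime in $\cO(V)$ \cite[Lemma 3.19]{LSS}, so (R) holds. The next lemma adapts the arguments of \cite[Theorem 3.15 and Corollary 3.18]{LSS}.

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item If {\rm(R)} holds and $m$ is finite, then every element of $\cO(V_m)^{G_m}$ is the pullback of a regular function on $(Z_\reg)_m$.
\item If {\rm(R)} fails, then $p_m^*$ is not surjective for any $1\leq m\leq\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The slice representation at a principal orbit is the sum of a trivial module and an $H$-module $W$ with $\cO(W)^H=\C$. By the Hilbert--Mumford criterion, $W=HW_+$, where $W_+$ is the sum of the positive weight spaces of a one-parameter subgroup. Then $H_m(W_+)_m$ is dense in $W_m$, so $\cO(W_m)^{H_m}=\C$. Thus the principal slice representation is $m$-very good. By \cite[Corollary 3.7]{LSS}, any $G_m$-invariant is therefore the pullback of a rational function $\psi$ on $(Z_\reg)_m$. Since $V'_m\to Z'_m$ is smooth and surjective, $\psi$ has no poles on $Z'_m$. If (R) holds, the complement of $Z'_m$ in the smooth variety $(Z_\reg)_m$ has codimension at least two. This gives (1).

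Now let $S\subset Z\setminus Z'$ be a prime divisor. Choose a smooth open set $U=\{h\neq0\}$ meeting $S$ such that $S\cap U$ is smooth with principal ideal $(g)$, and such that every component of $p^{-1}(S\cap U)$ dominates $S$. Then $p^*g$ vanishes to order at least two along each of these components. Hence $h^a(g^{(1)})^2/g$ pulls back to an element of $\cO(V_1)^{G_1}$ for large $a$. This function has a pole on $U_m$ for every $m\geq1$, and (2) follows.
\end{proof}

\begin{thm}\label{thm:general}
Let $G$ be reductive, let $V$ be a $G$-module, and let $1\leq m<\infty$. Then $p_m^*$ is an isomorphism if and only if {\rm(R)} holds and $Z_m$ is normal.
\end{thm}

\begin{proof}
The ring $\cO(V_m)^{G_m}$ is an integrally closed domain. Together with Lemma \ref{lem:R}(2), this shows that the conditions are necessary. Conversely, assume that they hold. Then $Z_m$ is reduced and irreducible and $p_m$ is dominant, so $p_m^*$ is injective. It is surjective by Lemma \ref{lem:R}(1) and Corollary \ref{cor:hartogs}.
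\end{proof}

\begin{thm}\label{thm:ci}
Let $G$ be reductive and suppose that $Z=\quot VG$ is a complete intersection. The following are equivalent.
\begin{enumerate}
\item $p_m^*$ is an isomorphism for $m=0,1,\dots,\infty$.
\item $p_\infty^*$ is surjective.
\item {\rm(R)} holds and $Z$ has terminal singularities.
\end{enumerate}
\end{thm}

\begin{proof}
By \cite[Theorem 1.3]{EM}, $Z$ is terminal if and only if every $Z_m$ is normal. Since $p_\infty^*$ is the direct limit of the $p_m^*$, Theorem \ref{thm:general} shows that (3) implies (1). Clearly (1) implies (2).

Assume (2). Then (R) holds by Lemma \ref{lem:R}. The cone $Z$ has rational singularities \cite{Bo}, so each $Z_m$ is reduced and irreducible and each $p_m$ is dominant. Let $\psi$ lie in the normalization of $\cO(Z_l)$. Then $p_l^*\psi$ is an invariant rational function which is integral over $\cO(V_l)$, so it lies in $\cO(V_l)^{G_l}$. By (2) it equals $p_m^*\psi'$ for some $m\geq l$ and $\psi'\in\cO(Z_m)$. Hence $\psi=\psi'\in\cO(Z_\infty)$. By Proposition \ref{prop:trace} every $Z_l$ is normal, and $Z$ is terminal.
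\end{proof}

\section{Some monomial ideals}

Let $R$ be a noetherian $\C$-algebra. We say that a quotient of a polynomial ring in $M$ variables over $R$ is \emph{Cohen--Macaulay over $R$} of dimension $e$, or of codimension $M-e$, if it is flat over $R$ and its fibers are Cohen--Macaulay of pure dimension $e$. This property is stable under base change.

We will eliminate the variables of a monomial ideal one at a time, as in a vertex decomposition of a simplicial complex. The set $\{x\ga=0\}$ is the union of $\{x=0\}$ and $\{\ga=0\}$. Modulo a polynomial $f$, these two alternatives are replaced by the factorizations of $f$.

Let $T$ be a $\C$-algebra, let $f\in T[t]$ be monic of degree $r$, and let $\ga\subset T[t]$ be an ideal. Let $S$ be the $T$-algebra generated by the coefficients of a polynomial $x(t)$ of degree less than $r$, subject to
$$
x\ga\equiv0\bmod f.
$$
For $0\leq j\leq r$, let $T_j$ be the $T$-algebra which parametrizes the monic polynomials $g$ of degree $j$ dividing $f$ and all elements of $\ga$. It is finite over $T$. Let $S_j$ be the polynomial ring over $T_j$ in the coefficients of a polynomial $y(t)$ of degree less than $j$. We make $S_j$ an $S$-algebra by setting $x=(f/g)y$.

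\begin{lemma}\label{lem:filtration}
Each $S_j$ is a finite $S$-module. There are ideals $S=H_0\supset H_1\supset\dots\supset H_{r+1}=0$ and $S$-linear surjections $S_j\to H_j/H_{j+1}$ which become isomorphisms when the discriminant of $f$ is inverted.
\end{lemma}

\begin{proof}
We may assume that $f\in\ga$. For a polynomial $u(t)$, let $\bra u\ket$ be the coefficient of $t^{-1}$ in the expansion of $ux/f$ at infinity, and set $\xi_i=\bra t^i\ket$. The coefficients of $x$ are related to $\xi_0,\dots,\xi_{r-1}$ by a unitriangular matrix. Moreover, $f$ divides $ax$ if and only if $\bra t^ia\ket=0$ for all $i$. The same remarks apply to $y/g=x/f$. Hence
\begin{align*}
S&=T[\xi_0,\xi_1,\dots]/(\bra a\ket:a\in\ga),\\
S_j&=T_j[\xi_0,\xi_1,\dots]/(\bra t^ig\ket:i\geq0).
\end{align*}
In particular $S_j$ is a quotient of $S\otimes_TT_j$, so it is finite over $S$.

Let $\Lambda_j$ be the ring of symmetric polynomials in $s_1,\dots,s_j$ over $T$, and write $g=\prod_k(t-s_k)$. Then $T_j$ is the quotient of $\Lambda_j$ by the coefficients of the remainders modulo $g$ of the elements of $\ga$. Define a $T$-linear map $T[s_1,\dots,s_j]\to S$ by
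$$
\bra s_1^{i_1}\cdots s_j^{i_j}\ket_j=\xi_{i_1}\cdots\xi_{i_j}.
$$
It is invariant under permutations of the $s_k$, and it vanishes on multiples of $a(s_k)$ for $a\in\ga$. Set $\delta_j=\prod_{k<l\leq j}(s_l-s_k)$. Let $H_j$ be the ideal generated by the $\bra\phi\delta_k^2\ket_k$ with $k\geq j$ and $\phi\in\Lambda_k$. The map $\phi\mapsto\bra\phi\delta_j^2\ket_j$ extends to a $T[\xi]$-linear surjection
$$
\theta\colon\Lambda_j[\xi]\to H_j/H_{j+1}.
$$

We check that $\theta$ factors through $S_j$. Let $\sum_{i<j}c_it^i$ be the remainder of $a\in\ga$ modulo $g$. Then $a(s_k)=\sum_ic_is_k^i$, so by Cramer's rule $c_i\delta_j\in(a(s_1),\dots,a(s_j))$. Therefore $\bra\phi c_i\delta_j^2\ket_j=0$ for all $\phi\in\Lambda_j$. If $j>r$ and $a=f$, then $c_r=1$, and we see that $H_{r+1}=0$. Next, since $g(s_{j+1})\delta_j=\delta_{j+1}$, the class $\theta(\phi\bra t^ig\ket)$ is represented by
$$
\bra\phi\,s_{j+1}^i\,\delta_j\,\delta_{j+1}\ket_{j+1}.
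$$
Averaging over the permutations of $s_1,\dots,s_{j+1}$ replaces $\phi s_{j+1}^i\delta_j$ by an alternating polynomial, that is, by an element of $\Lambda_{j+1}\delta_{j+1}$. So this representative lies in $H_{j+1}$, as required.

Finally, suppose that the discriminant is a unit. After a faithfully flat extension of $T$ we have $f=\prod_i(t-a_i)$, with the differences of the roots invertible. Set $e_i=x(a_i)/f'(a_i)$, so that $\bra u\ket=\sum_iu(a_i)e_i$ and $S=T[e_1,\dots,e_r]/(e_i\ga(a_i))_i$. For $J\subset\{1,\dots,r\}$ put
$$
e_J=\prod_{i\in J}e_i,\qquad S_J=\Big(T\Big/\sum_{i\in J}\ga(a_i)\Big)[e_i:i\in J].
$$
Then $S=\bigoplus_Je_JS_J$ and $S_j=\prod_{|J|=j}S_J$, and
$$
\bra\phi\delta_j^2\ket_j=j!\sum_{|J|=j}\phi(a_J)\delta_j(a_J)^2e_J .
$$
Thus $H_j=\bigoplus_{|J|\geq j}e_JS_J$, and on $S_J$ the map $\theta$ is multiplication by a unit times $e_J$.
\end{proof}

Suppose now that $T$ is a finitely generated $R$-algebra and that $f\in R[t]$. Let $R_j$ be the $R$-algebra parametrizing the monic divisors of $f$ of degree $j$. It is free of rank $\binom rj$ over $R$, and $T_j$ is an $R_j$-algebra.

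\begin{cor}\label{cor:step}
Assume that $R$ is a domain and that $f$ has nonzero discriminant. If $T_j$ is Cohen--Macaulay over $R_j$ of dimension $e-j$ for every $j$, then $S$ is Cohen--Macaulay over $R$ of dimension $e$.
\end{cor}

\begin{proof}
Each $S_j$ is Cohen--Macaulay of dimension $e$ over $R_j$, hence over $R$. In particular it has no $R$-torsion, so $S_j\simeq H_j/H_{j+1}$. Thus $S$ is flat, and each fiber of $S$ is filtered by the fibers of the $S_j$. At a maximal ideal of the fiber, each of these finite modules either vanishes or has depth and dimension $e$. So the local ring has depth and dimension $e$.
\end{proof}

By a \emph{forest} we mean a finite poset $P$ in which each element $v$ is covered by at most one element $v^+$. Take variables $x_{i,v}$, and let $L_v^s$ be the ideal generated by the monomials
$$
x_{1,v_1}x_{2,v_2}\cdots x_{s,v_s},\qquad v_1\leq\dots\leq v_s\leq v.
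$$
Then $L(s,P)=\sum_vL_v^s$ is the \emph{letterplace ideal} of Fl\o ystad, Greve and Herzog \cite{FGH}. Deformations of $L(2,P)$ for trees $P$ were studied in \cite{FN}. Our induction requires a separate modulus for each element of $P$.

\begin{prop}\label{prop:forest}
Let $P$ be a forest and $s\geq1$. Let $f_v\in R[t]$, $v\in P$, be monic polynomials such that $f_v$ divides $f_u$ whenever $u\leq v$. Let each $x_{i,v}(t)$ be a generic polynomial with at least $\deg f_v$ coefficients. Then the relations
$$
L_v^s\equiv0\bmod f_v,\qquad v\in P,
$$
define an algebra which is Cohen--Macaulay over $R$ of codimension $c=\sum_v\deg f_v$.
\end{prop}

\begin{proof}
Division with remainder by a monic polynomial is an invertible linear change of the coefficients of a generic polynomial. So surplus coefficients only contribute free variables, which we may add or discard. For $s=1$ the relations say that $f_v$ divides $x_{1,v}$, and the result is clear.

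Let $s\geq2$, and let $Q\subset P$ be closed under passing to smaller elements. We prove the assertion for the mixed system
$$
L_v^s\equiv0\bmod f_v\quad(v\in Q),\qquad L_v^{s-1}\equiv0\bmod f_v\quad(v\notin Q),
$$
by induction on $s$ and then on $|Q|$. The case $Q=\emptyset$ is the proposition for $s-1$. Set $f_{u^+}=1$ if $u$ is maximal in $P$. By base change we may assume that $R$ is the polynomial ring in the non-leading coefficients of the quotients $f_u/f_{u^+}$.

Let $v$ be maximal in $Q$, and put $x=x_{s,v}$, $f=f_v/f_{v^+}$ and $r=\deg f$. The variable $x$ occurs only in the relations indexed by $v$. Let $T$ be the algebra generated by the coefficients of the other variables, say $M$ in number, subject to the relations indexed by $u\neq v$. If $v^+$ exists, then $v^+\notin Q$ and $L_v^{s-1}\subset L_{v^+}^{s-1}$. So in every case the generators of $L_v^{s-1}$ become divisible by $f_{v^+}$ in $T[t]$. Let $\ga$ be the ideal generated by the quotients. We have
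$$
L_v^s=xL_v^{s-1}+\sum_{u<v}L_u^s,
$$
and the last sum already vanishes modulo $f_v$ over $T$. Hence the relations indexed by $v$ amount to $x\ga\equiv0\bmod f$. Up to free variables, our algebra is the algebra $S$ of Lemma \ref{lem:filtration}.

Now $T_j$ is the algebra over $R_j$ of the mixed system for $Q\setminus\{v\}$, with $f_v$ replaced by $f_{v^+}g$. The divisibility hypothesis still holds. By induction, $T_j$ is Cohen--Macaulay over $R_j$ of dimension $M-(c-r+j)$. By Corollary \ref{cor:step}, $S$ is Cohen--Macaulay over $R$ of dimension $M+r-c$, that is, of codimension $c$.
\end{proof}

Call a monomial ideal $L$ of height $c$ \emph{jet-perfect} if, for every $R$ and every monic $f\in R[t]$, the relations $L\equiv0\bmod f$ define an algebra which is Cohen--Macaulay over $R$ of codimension $c\deg f$. Taking all $f_v$ equal, we see that $L(s,P)$ is jet-perfect for every forest $P$.

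We need one more example. Let $P_0=\{a,b,\rho\}$, where $a<\rho$ and $b<\rho$. Let $K$ and $K'$ be copies of $L(2,P_0)$ in variables $x_{i,v}$ and $x'_{i,v}$. With two further variables $y$ and $z$, set
$$
L^*=K+K'+z\,(y,\ x_{2,a},\ x_{2,\rho},\ x'_{2,a},\ x'_{2,\rho}).
$$

\begin{lemma}\label{lem:star}
The ideal $L^*$ is the intersection of $29$ linear primes of height $7$, and it is jet-perfect.
\end{lemma}

\begin{proof}
The ideal $K$ is the intersection of five linear primes of height $3$, and
$$
L^*=(z,K,K')\cap(y,\ x_{2,a},\ x_{2,\rho},\ x'_{2,a},\ x'_{2,\rho},\ x_{1,b}x_{2,b},\ x'_{1,b}x'_{2,b}).
$$
This gives $25+4$ primes of height $7$.

Let $f$ be the generic monic polynomial of degree $r$. We apply Corollary \ref{cor:step} to the variable $z$. Here $T$ has $13r$ generators and relations $K+K'\equiv0\bmod f$. Over $T_j$, the five variables which multiply $z$ are divisible by $g$. Replace them by their quotients, which removes $5j$ coefficients. Then $K\equiv0\bmod f$ becomes the system of Proposition \ref{prop:forest} with $f_a=f_\rho=f/g$ and $f_b=f$, and likewise for $K'$. So $T_j$ is Cohen--Macaulay over $R_j$ of dimension
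$$
13r-5j-2(3r-2j)=7r-j.
$$
Hence $S$ is Cohen--Macaulay over $R$ of dimension $7r$, and it has $14r$ generators.
\end{proof}

\begin{thm}\label{thm:CM}
Let $X\subset\C^N$ be a cone whose ideal $I$ has a jet-perfect initial ideal $L$. Then for all $m$ the scheme $X_m$ is Cohen--Macaulay of dimension $(m+1)\dim X$, and its Hilbert series is the $(m+1)$st power of that of $X$. If $x_1,\dots,x_\nu$ do not occur in the minimal generators of $L$, then $\pi_m^{-1}(\{x_1=\dots=x_\nu=0\})$ has codimension at least $\nu$ in $X_m$.
\end{thm}

\begin{proof}
Choose integer weights $w$ for the $x_i$ which pick out the leading monomials of a homogeneous Gr\"obner basis of $I$. Give $x_i^{(j)}$ the weight of $x_i$. Then $L_m\subset\ini_wI_m$. Writing $H(J)$ for the Hilbert series of the quotient by an ideal $J$, we have, coefficientwise,
$$
H(I_m)\leq H(L_m)=H(L)^{m+1}=H(I)^{m+1}\leq H(I_m).
$$
The first equality comes from flatness in $f$, by comparing $t^{m+1}$ with a polynomial with distinct roots. The last inequality is semicontinuity for the graded pieces of $\cO(X[f])$. Hence $\ini_wI_m=L_m$. Thus $X_m$ has a flat graded degeneration to a Cohen--Macaulay scheme, and it is Cohen--Macaulay. Finally, the initial ideal of $I_m+(x_1^{(0)},\dots,x_\nu^{(0)})$ contains $L_m+(x_1^{(0)},\dots,x_\nu^{(0)})$, whose height exceeds that of $L_m$ by $\nu$.
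\end{proof}

\section{Representations of the classical groups}

In this section $(V,G)$ is one of $(k\C^n+\ell(\C^n)^*,\GL_n)$ or $(k\C^{2n},\Sp_{2n})$ with $n\geq1$, or one of $(k\C^n+\ell(\C^n)^*,\SL_n)$ or $(k\C^n,\SO_n)$ with $n\geq2$. We may assume that $k\geq\ell$.

\begin{thm}\label{thm:classical}
Let $1\leq m<\infty$. The following are equivalent.
\begin{enumerate}
\item $p_m^*$ is an isomorphism.
\item $p_m^*$ is injective.
\item $Z_m$ is irreducible.
\item $(V,G)$ occurs in the list \eqref{list}.
\end{enumerate}
\end{thm}

We use Weyl's generators and relations for $\cO(Z)$ \cite{We}. The generators are the contractions (or inner products) $\alpha_{ij}$ and, for $\SL_n$ and $\SO_n$, the determinants.

We also recall the slice representations; compare \cite[\S4]{LSS}. At a point of $Z$ where one of the generating determinants is nonzero, the isotropy group is trivial. At any other point, let $j$ be the rank of $(\alpha_{ij})$, or half the rank for $\Sp_{2n}$. The isotropy group $H$ of the closed orbit is the group of the same type with $n$ replaced by $n-j$. Subtracting $\mathfrak g/\mathfrak h$ from $V$, we find that the slice representation is, up to a trivial summand, of the same type with $(k,\ell)$ replaced by $(k-j,\ell-j)$. For $\Sp_{2n}$, the number $k$ is replaced by $k-2j$. Let $Y$ be the quotient of this smaller representation. By Luna's theorem \cite{Lu}, along the corresponding stratum $Z$ is \'etale locally the product of the stratum with a neighborhood of $0\in Y$.

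Every representation in \eqref{list} is a submodule of one of the following.
\begin{enumerate}
\item[(a)] $\GL_n$ with $k\geq\ell=n+1$.
\item[(b)] $\Sp_{2n}$ with $k=2n+3$.
\item[(c)] $\SO_n$ with $k=n$.
\item[(d)] $\SL_n$ with $(k,\ell)=(n+1,n)$.
\item[(e)] $\SL_3$ with $(k,\ell)=(5,2)$.
\end{enumerate}
Up to trivial summands, their slice representations with nontrivial isotropy group are again of these five kinds. For (e), the only proper one is (b) with $n=1$.

\begin{lemma}\label{lem:initial}
In each of the cases {\rm(a)--(e)}, the ideal of $Z$ has a jet-perfect initial ideal whose minimal generators omit at least two variables.
\end{lemma}

\begin{proof}
(a) Set $s=n+1$. The ideal is generated by the maximal minors of an $s\times k$ matrix $(\alpha_{ij})$. They form a Gr\"obner basis whose leading terms are the main diagonals \cite{HT}. With $x_{i,v}=\alpha_{i,i+v-1}$, these generate $L(s,P)$, where $P$ is the chain $1<\dots<k-s+1$. There are $s(s-1)$ unused variables.

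(b) Again set $s=n+1$, and index the vectors by $-s,\dots,s$. The ideal is generated by the Pfaffians of size $2s$ of $(\alpha_{ij})$. By \cite[\S5]{HT} they form a Gr\"obner basis for a lexicographic order in which the Pfaffian on $i_1<\dots<i_{2s}$ has leading term $\alpha_{i_1i_{2s}}\alpha_{i_2i_{2s-1}}\cdots\alpha_{i_si_{s+1}}$. With
$$
x_{i,\rho}=\alpha_{-i,i},\qquad x_{i,a}=\alpha_{-i,i-1},\qquad x_{i,b}=\alpha_{1-i,i},
$$
the Pfaffian which omits the index $j\geq0$ has leading term
$$
x_{1,a}\cdots x_{j,a}\,x_{j+1,\rho}\cdots x_{s,\rho}.
$$
For the one which omits $-j$, replace $a$ by $b$. So the initial ideal is $L(s,P_0)$, and there are $2s(s-1)$ unused variables.

(c) The only relation is $\det(\alpha_{ij})-d^2$, where $d$ is the determinant of the vectors. We take $\alpha_{11}\cdots\alpha_{nn}$ as its leading term. This is the case where $P$ is a point, and there are $\binom n2+1$ unused variables.

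(d) Here $(\alpha_{ij})$ has size $(n+1)\times n$. Let $e$ be the determinant of the covectors. Let $d_i$ be $(-1)^i$ times the determinant of the vectors other than the $i$th, and let $\Delta_i$ be $(-1)^i$ times the minor of $(\alpha_{ij})$ which omits row $i$. The relations are
$$
q_j=\sum_id_i\alpha_{ij}\quad(j\leq n),\qquad r_i=ed_i-\Delta_i\quad(i\leq n+1).
$$
Use a lexicographic order beginning with $e>\alpha_{11}>\dots>\alpha_{nn}$. The leading terms are $d_j\alpha_{jj}$ and $d_ie$. The pairs whose leading terms have a common factor give
$$
eq_j-\alpha_{jj}r_j=\sum_{i\neq j}\alpha_{ij}r_i,\qquad d_lr_i-d_ir_l=d_i\Delta_l-d_l\Delta_i .
$$
By Cramer's rule, the last expression is a combination of the $q_j$ with coefficients not involving $e$. Thus Buchberger's criterion is satisfied. The initial ideal is $L(2,P)$, where $P$ consists of an element $n+1$ lying above incomparable elements $1,\dots,n$, and $x_{1,i}=d_i$, $x_{2,j}=\alpha_{jj}$, $x_{2,n+1}=e$. There are $n^2$ unused variables.

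(e) The ten determinants, with suitable signs, form a skew-symmetric $5\times5$ matrix $\omega$. The contractions with the two covectors form $\alpha,\beta\in\C^5$. The entries of $\omega\alpha$ and $\omega\beta$ and the five Pfaffians of size four of $\omega$ vanish on $Z$. Use the lexicographic order which begins with $\alpha_1>\dots>\alpha_5>\beta_5>\dots>\beta_1$ and continues with the $\omega_{ij}$ as in (b). The leading terms of these fifteen quadrics are the generators of $L^*$, where $z=\omega_{15}$, $y=\omega_{24}$ and
\begin{align*}
(x_{1,a},x_{1,b},x_{1,\rho},x_{2,a},x_{2,b},x_{2,\rho})&=(\omega_{14},\omega_{12},\omega_{13},\omega_{23},\alpha_2,\alpha_1),\\
(x'_{1,a},x'_{1,b},x'_{1,\rho},x'_{2,a},x'_{2,b},x'_{2,\rho})&=(\omega_{25},\omega_{45},\omega_{35},\omega_{34},\beta_4,\beta_5).
\end{align*}

Let $\mathcal K$ be the tautological subbundle on $\Gr(3,5)$, and let $c_1,c_2$ be the Chern classes of the quotient bundle. Associate to five general vectors the row space of their $3\times5$ matrix. We see that $Z\subset\C^{20}$ is the birational image of the total space of $\mathcal K\oplus\mathcal K\oplus\bigwedge^3\mathcal K$. Hence $Z$ has dimension $13$, and its degree in the standard grading is
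$$
\int_{\Gr(3,5)}\frac{(1+c_1+c_2)^2}{1-c_1}=4c_1^6+4c_1^4c_2+c_1^2c_2^2=4\cdot5+4\cdot2+1=29.
$$
Here $5$, $2$ and $1$ are the degrees of $\Gr(3,5)$, $\Gr(2,4)$ and $\mathbb P^2$. By Lemma \ref{lem:star}, $L^*$ is radical and unmixed, with the same dimension and degree as the initial ideal which contains it. So the two are equal. There are six unused variables.
\end{proof}

We turn to the obstructions. The first two cases below are known \cite{KS,DS}, and we include a short proof.

\begin{lemma}\label{lem:reducible}
Let $1\leq m<\infty$. Then $Z_m$ is reducible when $(V,G)$ is $(3\C+3(\C)^*,\GL_1)$, $(6\C^2,\SL_2)$ or $(6\C^3,\SL_3)$.
\end{lemma}

\begin{proof}
In the first case $Z$ consists of the $3\times3$ matrices of rank at most one. Represent jets by polynomial matrices $\alpha(t)$ of degree at most $m$. A jet over $Z_\reg$ lifts to an arc, so $\alpha(t)$ is congruent modulo $t^{m+1}$ to a matrix of rank one over $\C[[t]]$. Hence $t^{2m+2}$ divides $\det\alpha(t)$. This closed condition holds on the whole principal component. It fails for $\operatorname{diag}(t,t^m,t^m)\in Z_m$.

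In the second case $Z$ consists of the skew-symmetric $6\times6$ matrices of rank at most two. The same argument applies, with the Pfaffian in place of the determinant and skew $2\times2$ blocks in place of the diagonal entries.

In the third case $Z\subset\C^{20}$ has dimension $10$ and is defined by quadrics. So $\pi_m^{-1}(0)\simeq Z_{m-2}\times\C^{20}$, where $Z_{-1}$ is a point. Its dimension is at least $10(m+1)$, which is the dimension of the principal component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Clearly (1) implies (2), and (2) implies (3) because $\cO(V_m)$ is a domain.

To see that (4) implies (1), it is enough to treat (a)--(e). By Lemma \ref{lem:initial} and Theorem \ref{thm:CM}, $Z_m$ is Cohen--Macaulay of dimension $(m+1)\dim Z$, and $\pi_m^{-1}(0)$ has codimension at least two. The same holds for every slice quotient $Y$ with nontrivial isotropy group. Since jet schemes commute with products and \'etale base change, the jets over each singular stratum of $Z$ have codimension at least two in $Z_m$. Thus $Z_m$ is normal by Serre's criterion.

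Condition (R) holds when $G$ is semisimple. In case (a), which includes (c) for $n=2$, the set $Z'$ is open and stable under $\GL_k\times\GL_\ell$. It therefore contains the matrices of rank $n$, whose complement in $Z$ has codimension $k+\ell-2n+1\geq3$. So (R) holds in all cases, and Theorem \ref{thm:general} gives (1).

It remains to show that (3) implies (4). Property (3) passes to submodules, whose quotients are retracts of $Z$. It says that $(Z_\reg)_m$ is dense in $Z_m$, which is an \'etale local condition on $Z$. As slice quotients are cones, (3) also passes to slice representations. Suppose that $(V,G)$ is not in \eqref{list}. We reduce to Lemma \ref{lem:reducible}.

For $\GL_n$ with $\ell\geq n+2$, the slice with $j=n-1$ contains the first representation of the lemma. So does the slice with $j=n-2$ for $\SO_n$ with $k\geq n+1$, since $\SO_2\simeq\GL_1$. For $\Sp_{2n}$ with $k\geq2n+4$, the slice with $j=n-1$ contains the second.

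Now let $G=\SL_n$, and suppose first that $k>\max(n+1,5)$. If $n=2$ or $3$, then $V$ contains the second or the third representation. If $n\geq4$, then $V$ contains $(n+2)\C^n$. Its quotient is the cone over $\Gr(n,n+2)\simeq\Gr(2,n+2)$, which is also the quotient of $n+2\geq6$ vectors by $\SL_2$. Finally, suppose that $k\leq\max(n+1,5)$ and $k+\ell\geq2n+2$. Then $\ell\geq n-2$, and the slice with $j=n-2$ consists of $k+\ell-2n+4\geq6$ vectors for $\SL_2$. In each case (3) fails.
\end{proof}

\section{Representations of $\C^*$ and $\SL_2$}

Fix $m$ with $1\leq m<\infty$. We use the fact that if $V$ is $m$-very good, then every finite isotropy group of a closed orbit acts trivially on its slice \cite[Corollary 3.14]{LSS}. Our first result is the analogue for finite $m$ of \cite[Corollary 5.2]{LSS}.

\begin{thm}\label{thm:cstar}
Let $V$ be a faithful $\C^*$-module with weights of both signs. Then $p_m^*$ is an isomorphism if and only if, after possibly changing all signs, one of the following holds.
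\begin{enumerate}
\item The only positive weight is $1$, and it has multiplicity one.
\item The nonzero weights are $\pm1$, and $1$ has multiplicity two.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1), $Z$ is an affine space. Setting the coordinate of weight $1$ equal to $1$ gives a section of $p$, so $Z'=Z$ and Theorem \ref{thm:general} applies. Case (2) follows from Theorem \ref{thm:classical}.

Conversely, let $V$ be $m$-very good, and let $r$ and $-s$ be weights of opposite signs, with coordinates $x$ and $y$. The general orbit in the $(x,y)$-plane is closed. Its isotropy group has order $\gcd(r,s)$ and acts faithfully on the slice, so $\gcd(r,s)=1$. The invariants of the plane are generated by $x^sy^r$, and (R) forces $r=1$ or $s=1$. We may thus assume that all positive weights equal $1$. Suppose that there are at least two, with coordinates $x_1$ and $x_2$. If some $s>1$, then, as observed in \cite{LSS}, the invariant $(x_1x_2^{(1)}-x_2x_1^{(1)})x_1^{s-2}y$ is not in the image of $p_m^*$. So all nonzero weights are $\pm1$. By Theorem \ref{thm:classical}, one of them has multiplicity at most two.
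\end{proof}

Let $R_d$ denote the binary forms of degree $d$.

\begin{thm}\label{thm:sl2}
Let $V$ be an $\SL_2$-module without trivial summands. Then $p_m^*$ is an isomorphism if and only if $V$ is a submodule of
$$
5R_1,\qquad 2R_1+R_2,\qquad 3R_2,\qquad R_3\qquad\text{or}\qquad R_4.
$$
\end{thm}

\begin{proof}
Condition (R) always holds. The modules $R_3$ and $R_4$ have smooth quotients. Multiples of $R_1$ and of $R_2$ are covered by Theorem \ref{thm:classical} for $\Sp_2$ and $\SO_3$. For $2R_1+R_2$, the quotient is the hypersurface
$$
\alpha_{11}\alpha_{22}-\alpha_{12}^2=\delta d^2.
$$
Here $(\alpha_{ij})$ is the Gram matrix of the two vectors with respect to the quadratic form, $\delta$ is the determinant of the form, and $d$ is that of the vectors. The singular locus lies in $\{\alpha_{12}=d=0\}$. Theorem \ref{thm:CM}, with leading term $\alpha_{11}\alpha_{22}$, shows that $Z_m$ is normal. By Theorem \ref{thm:general}, all the listed modules are $m$-very good.

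Conversely, let $V$ be $m$-very good. Suppose that it contains $R_d$ with $d\geq3$. The form $x^d+y^d$ has a closed orbit. Its isotropy group is finite and contains $h=\operatorname{diag}(\zeta,\zeta^{-1})$, where $\zeta=e^{2\pi i/d}$. Since $h$ acts trivially on the slice, it has exactly two eigenvalues different from $1$ on $V$, counted with multiplicity. On $R_d$ it has $d-1$ such eigenvalues if $d$ is odd, and $d-2$ if $d$ is even. It also acts nontrivially on every other summand. Hence $V=R_3$ or $V=R_4$.

It remains to consider $V=aR_1+bR_2$ with $a,b\geq1$. The slice representation at a nondegenerate quadratic form is a $\C^*$-module in which the weights $\pm1$ have multiplicity $a$ and the weights $\pm2$ have multiplicity $b-1$. Theorem \ref{thm:cstar} gives $b=1$ and $a\leq2$.
\end{proof}

\end{document}
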